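\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bub}{\mathfrak{b}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Order barriers for finite elements on meshes curved\\ by energy minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
High order meshes are commonly obtained by moving the boundary nodes of a straight mesh onto the boundary and placing the other nodes at the minimum of an elastic or distortion energy. We prove that this procedure destroys high order convergence. On every smooth domain, and starting from any quasi-uniform simplicial meshes, isoparametric elements then converge in $H^1$ with order at most $5/2$ in dimension two and at most $7/2$ in dimension three, however large their degree. In dimension two we find the exact approximation order for every mesh order $r$ and finite element degree $k$. For quadratic energies, the $p$-version converges at most algebraically unless the elements degenerate faster than algebraically. Optimizing the elements towards the regular simplex loses at least half of the order on every quasi-uniform tetrahedral mesh. In the opposite direction, an explicit placement of the nodes gives valid meshes and the optimal energy estimate for the Ventcel problem under the maximum angle condition alone, whatever the aspect ratio of the elements.
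\end{abstract}

\textbf{Keywords}: high order meshes, elasticity analogy, mesh optimization, isoparametric finite elements, lower error bounds, Ventcel boundary condition. \medskip

\textbf{MSC codes}: 65N15, 65N30, 65N50, 41A25.

\section{Introduction}

\paragraph{Motivations.}
On a curved domain, finite elements of high degree need a curved mesh. Since the work of Ciarlet and Raviart \cite{CR}, error analyses have required two things of a mesh of order $r$ and size $h$. Its boundary must lie within $O(h^{r+1})$ of the exact one, and the derivatives of order $j$ of the maps from the reference simplex to the elements must be $O(h^j)$. We call a mesh with the second property \emph{regular}. Scott \cite{Scott} and Lenoir \cite{Lenoir} obtained both properties by deforming one layer of elements.

A deformation confined to one layer may invert thin elements. In practice it is therefore often spread through the domain by minimizing an energy. The linear and nonlinear elasticity analogies \cite{PP,Xie}, Winslow smoothing and distortion minimization all have this form \cite{TPM}, and so does target-matrix optimization \cite{TMOP}. The resulting meshes are usually judged by their Jacobians. To our knowledge it has not been decided whether they preserve the order of convergence, which is the reason for curving the mesh in the first place.

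There are grounds for doubt. It is known that valid but irregular element maps can lower the approximation order \cite{Botti,MSK}. Engvall and Evans \cite{EE} gave mesh families with good Jacobians and suboptimal rates, and found numerically that controlling higher derivatives gives better meshes than elastic smoothing. Caubet, Ghantous and Pierre \cite{CGP} asked which finite element degree $k$ should be used on a mesh of order $r$. On cubic meshes they measured a loss of half an order for $k=2,3$, traced it to the interpolation error, and left it unexplained. A similar loss is reported in \cite{Gh}. These works do not give lower bounds for the meshes that energy minimization produces.

\paragraph{The model problem and its approximation.}
Our lower bounds concern best approximation, so they apply to any equation. As a model for the upper bounds we take the Ventcel problem of \cite{CGP}: on a smooth domain $\Omega\subset\R^d$, $d=2,3$, with boundary $\Gamma$,
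\begin{equation}\label{eq:ventcel}
-\Delta u+\kappa u=f_\Omega \ \text{ in }\Omega,\qquad -\beta\Delta_\Gamma u+\partial_{\nn}u+\alpha u=f_\Gamma\ \text{ on }\Gamma,
\end{equation}
where $\alpha,\beta>0$ and $\kappa\ge0$. The expected energy error is $O(h^k+h^{r+1/2})$.

A mesh of order $r$ is the image of an affine mesh of a polytope $D_h$ under a continuous piecewise polynomial map $\Phi_h$ of degree $r$. Variational curving places the boundary nodes on $\Gamma$ and determines the remaining ones by minimizing
\begin{equation}\label{eq:energy}
\int_{D_h}W(D\Phi_h)\,dx .
\end{equation}

\paragraph{Main novelties.}
The following results are stated precisely in Section~\ref{sec:error}. Orders refer to the $H^1$ norm.
\begin{enumerate}
\item For every density $W$ that is smooth and strongly quasiconvex at the identity, isoparametric elements ($k=r$) converge with order at most $d+1/2$. If $r\ge d+1$, no degree $k\ge2$ attains the order $k$.
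\item In the plane, for $r\ge3$ and $k\ge2$, the approximation order is exactly $s(k,r)-1/2$, where
\begin{equation}\label{eq:s}
s(k,r):=\min\{2p+q;\ p,q\ge0\text{ integers},\ rp+q\ge k+1\}.
\end{equation}
This order is $5/2$ for $k=r$ and $3/2$ for $k<r$. Matching the geometric order $r+1/2$ requires $k\ge r(r-1)/2$.
\item For quadratic energies on a fixed mesh, spectral convergence as $k=r\to\infty$ is impossible, unless the elements degenerate faster than any power of $r$.
\item If the regular simplex replaces the affine element as the target shape, the order on tetrahedral meshes is at most $k/2$. For the usual distortion measure and $k=r$ it is bounded independently of the degree.
\item An explicit formula for the nodes gives a valid regular mesh and the error $O(h^k+h^{r+1/2})$ under the maximum angle condition alone. A code based on linear elasticity can also be repaired, by solving one degree at a time.
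\end{enumerate}

The lower bounds share one mechanism. The boundary of an affine mesh has kinks, and $\Phi_h$ must flatten them, so its gradient jumps between elements. For a stationary point of \eqref{eq:energy}, such jumps are only possible if $\Phi_h$ contains modes of nearly top degree. These modes have size $h^2$ instead of $h^r$. There is no conflict with the optimal estimates for harmonically moving meshes \cite{Ed}, where the reference mesh is already curved.

The formula in the last item is the level set mapping that Lehrenfeld \cite{Leh} introduced for unfitted methods. What we add is that, combined with Jamet's interpolation estimates \cite{Jamet}, it curves fitted meshes of arbitrary aspect ratio. Layers obtained by splitting curved prisms were treated in \cite{MGSP}. Ishizaka \cite{Ish} proves anisotropic estimates in the plane assuming that regular element maps are given, and constructs such maps for diffeomorphic images of polygons, which excludes smooth domains.

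We do not determine the exact order in dimension three. For linear elasticity it lies between $5/2$ and $7/2$, and the case $k=r=3$ remains open. We treat neither quadrilaterals and hexahedra, nor densities that vary from element to element or degenerate at the identity. The constants are not quantified, so the barriers may be invisible on coarse meshes.

\paragraph{Paper organization.}
Section~\ref{sec:tools} collects polynomial estimates. Section~\ref{sec:mesh} defines the curved meshes. Section~\ref{sec:fe} introduces the lift and reduces the Ventcel error to an approximation error. The main theorems are stated and proved in Section~\ref{sec:error}, and Section~\ref{sec:num} compares them with the experiments of \cite{CGP}. Two auxiliary results are proved in the appendices.

\section{Notations and mathematical tools}\label{sec:tools}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be bounded, open and connected, with $C^\infty$ boundary $\Gamma$. We write $\varrho$ for the signed distance to $\Gamma$, negative in $\Omega$. Near $\Gamma$, the normal $\nn:=\nabla\varrho$ and the orthogonal projection $b:=\id-\varrho\,\nn$ are smooth. The space $H^1(\Omega,\Gamma)$ consists of the functions of $H^1(\Omega)$ with trace in $H^1(\Gamma)$. The positive constants $c,C$ do not depend on $h$, which is always assumed small.

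The faces of codimension one and two of a simplex are its \emph{facets} and \emph{hinges}. The product of the barycentric coordinates of a simplex $S$ is denoted by $\bub_S$. Let $\PP^k$ be the polynomials of degree at most $k$, and $I_k$ the Lagrange interpolation at equispaced nodes. For a polynomial $P$, we write $|P|$ for the Euclidean norm of its coefficients, $P_{(j)}$ for its homogeneous part of degree $j$, and $P_{>k}:=\sum_{j>k}P_{(j)}$.

On a shape-regular simplex $S$ of unit size, every $P\in\PP^r$ satisfies
\begin{equation}\label{eq:markov}
\|\nabla P\|_\infty\le Cr^2\|P\|_\infty,\qquad \|P\|_\infty^2\le Cr^{\mu}\int_S\bub_SP^2,
\end{equation}
with $C$ and $\mu$ independent of $r$. The first bound is Markov's inequality. It implies the second, because $P^2\ge\frac14\|P\|^2_\infty$ on a ball of radius $cr^{-2}$ at distance $cr^{-2}$ from $\partial S$.

\begin{definition}
A simplex satisfies the \emph{maximum angle condition} with constant $\sigma$ if every affine function $P$ satisfies $|\nabla P|\le\sigma\max_e|\partial_eP|$, where $e$ runs over the unit vectors along the edges.
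\end{definition}

For triangles, this says that the largest angle stays away from $\pi$. The condition puts no bound on the aspect ratio: it holds for the tetrahedra obtained by splitting an arbitrarily thin right prism over a shape-regular triangle. Faces inherit it, since Lipschitz data on some of the vertices extend to the others with the same Lipschitz constant.

\begin{lemma}[Jamet \cite{Jamet}]\label{lem:jamet}
On a simplex $T$ of diameter at most $h$ satisfying the maximum angle condition, and for $0\le j\le k$,
\[
\|D^jI_kv\|_\infty\le C\|D^jv\|_\infty,\qquad \|D^j(v-I_kv)\|_\infty\le Ch^{k+1-j}\|D^{k+1}v\|_\infty ,
\]
where $C$ depends only on $k$ and $\sigma$.
\end{lemma}

\begin{proof}
We recall the argument. Let $e_1,\dots,e_j$ be edge vectors. The mixed difference of $I_kv$ with steps $e_1/k,\dots,e_j/k$ belongs to $\PP^{k-j}$ and determines $\partial_{e_1}\cdots\partial_{e_j}I_kv$ linearly. On a lattice unisolvent for $\PP^{k-j}$ it equals the same difference of $v$. Hence $\|\partial_{e_1}\cdots\partial_{e_j}I_kv\|_\infty\le C\|\partial_{e_1}\cdots\partial_{e_j}v\|_\infty$, with an affine invariant constant. The angle condition, applied to each derivative, gives the first bound. Subtracting a Taylor polynomial from $v$ gives the second.
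\end{proof}

The next lemma is used only for the $p$-version. It is proved in Appendix~\ref{app:square}.

\begin{lemma}\label{lem:square}
Let $f\in\PP^r$ with $r\ge d$. In the supremum norm on any $d$-simplex,
\[
\dist(f,\PP^{r-d+1})\le Cr^{d-1}\big(2^{-r}\|f\|_\infty+\dist(f^2,\PP^r)^{1/2}\big),
\]
where $C$ depends only on $d$.
\end{lemma}

\section{Curved mesh definitions}\label{sec:mesh}

\subsection{Affine mesh}

Let $\mathcal T_h$ be a conforming simplicial mesh of a connected open polytope $D_h$. Its elements have diameter at most $h$ and satisfy the maximum angle condition with a fixed constant. We assume that the boundary vertices lie on $\Gamma$, that $b:\partial D_h\to\Gamma$ is bijective, and that $D_h$ contains the points of $\Omega$ far from $\Gamma$.

Fix a cut-off $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$. If a Lipschitz function $\eta$ on $\Gamma$ satisfies $|\eta|+h|\nabla_\Gamma\eta|\le Ch^{j+1}$ for some $j\ge1$, the map
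\begin{equation}\label{eq:L}
L_\eta(x):=x+\chi(\varrho(x)/h)\,\eta(b(x))\,\nn(x)
\end{equation}
is the identity outside $S_h:=\{|\varrho|\le h\}$ and satisfies $|DL_\eta-I|\le Ch^j$. It is thus a bi-Lipschitz homeomorphism of $\R^d$, and it sends $\Gamma$ onto the normal graph of $\eta$.

On a boundary facet $F$, Lemma~\ref{lem:jamet} gives $|\varrho|+h|\nabla_F\varrho|\le Ch^2$. Hence $D_h=L_\eta(\Omega)$ for some $\eta$ as above with $j=1$, and the outer normal of $F$ satisfies $|\nu_F-\nn|\le Ch$. In particular the geodesic distance in $D_h$ is uniformly comparable to the Euclidean one. A Lipschitz map on $\overline{D_h}$ whose gradient is uniformly close to $I$ is therefore injective.

Let $X_h^r$ be the continuous piecewise $\PP^r$ functions on $\mathcal T_h$, let $Y_h^r:=(X_h^r)^d$, and let $Y_{h,0}^r$ be the fields of $Y_h^r$ that vanish on $\partial D_h$. A \emph{mesh of order $r$} is a map $\Phi_h=\id+w_h\in Y_h^r$, and its elements are the sets $\Phi_h(T)$. It is \emph{valid} if $\Phi_h$ is injective and $\det D\Phi_h>0$ on each closed element. We then set $\Omega_h:=\Phi_h(D_h)$ and $\Gamma_h:=\partial\Omega_h$. It has \emph{standard boundary nodes} if $\Phi_h=I_rb$ on $\partial D_h$.

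\subsection{Variational meshes}\label{sec:var}

In this subsection and the next, $\mathcal T_h$ is quasi-uniform.

\begin{definition}
A lower semicontinuous density $W:\R^{d\times d}\to\R\cup\{+\infty\}$ is \emph{admissible} if it is $C^3$ near $I$, if $W(I)=0$, and if
\begin{equation}\label{eq:qc}
\int_{\R^d}W(I+D\varphi)\ge c\int_{\R^d}|D\varphi|^2\qquad\text{for all compactly supported Lipschitz }\varphi .
\end{equation}
\end{definition}

The part of $W$ that is linear in $A-I$ is a null Lagrangian, so we may assume $DW(I)=0$. Put $\A:=D^2W(I)$. By \eqref{eq:qc}, the form $\int\A D\varphi:D\varphi$ is coercive on $H^1_0$, and hence
\begin{equation}\label{eq:LH}
\A(v\otimes\nu):(v\otimes\nu)\ge c|v|^2|\nu|^2 .
\end{equation}
We call $W$ \emph{quadratic} if $W(A)=\frac12\A(A-I):(A-I)$. Let $\delta_W>0$ be such that $W$ is $C^3$ on $\{|A-I|\le\delta_W\}$, with $\delta_W=\infty$ in the quadratic case.

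The following densities are admissible, for $c_1>0$, $c_2\ge0$ and $M>1$:
\begin{itemize}
\item harmonic extension, $|A-I|^2$;
\item linear elasticity, $c_1|\operatorname{sym}(A-I)|^2+c_2\operatorname{tr}(A-I)^2$;
\item neo-Hookean elasticity, $c_1(|A|^2-d-2\log\det A)+c_2(\log\det A)^2$, set to $+\infty$ if $\det A\le0$;
\item the distortion $|A|^2/(d(\det A)^{2/d})-1$, set to $+\infty$ unless $M^{-1}\le\det A\le M$. For $d=2$ this is the Winslow density.
\end{itemize}
For linear elasticity, \eqref{eq:qc} is Korn's inequality. The last two densities are bounded below by a positive multiple of $|A|^2-d-2(\det A-1)$, because $\log t\le t-1$ and $d\,t^{2/d}\le d+2(t-1)$. For $A=I+D\varphi$, the integral of this expression is $\int|D\varphi|^2$.

\begin{definition}\label{def:var}
A family $(\Phi_h)$ of meshes of order $r$ is \emph{variational} if, for some admissible $W$:
\begin{itemize}
\item[(V1)] the Lagrange nodes of $\partial D_h$ are mapped to within $o(h^2)$ of $\Gamma$;
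\item[(V2)] $\|Dw_h\|_{L^2(D_h)}=o(h)$;
\item[(V3)] $\int DW(D\Phi_h):D\psi=0$ for every $\psi\in Y^r_{h,0}$ on whose support $|Dw_h|<\delta_W$.
\end{itemize}
It is a \emph{standard} variational family if moreover its boundary nodes are standard and $\|Dw_h\|_{L^2}\le Ch^{3/2}$.
\end{definition}

The general definition allows boundary nodes to slide along $\Gamma$. Energy minimization with fixed boundary nodes gives standard families.

\begin{proposition}\label{prop:min}
The energy \eqref{eq:energy} has a minimizer among the meshes of order $r$ with standard boundary nodes, and the minimum is at most $Ch^3$. Any family of local minimizers with energy at most $Ch^3$ is a standard variational family.
\end{proposition}

\begin{proof}
Let $g_h\in Y_h^r$ equal $b-\id$ at the boundary nodes and $0$ at the other nodes. Then $|g_h|+h|Dg_h|\le Ch^2$, and $g_h$ is supported within distance $Ch$ of $\Gamma$. It has a Lipschitz extension to $\R^d$ with the same properties, and $\int_{\R^d}|W(I+Dg_h)|\le Ch^3$. For $w\in g_h+Y^r_{h,0}$, apply \eqref{eq:qc} to the field equal to $w$ in $D_h$ and to $g_h$ outside. This gives
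\[
c\|Dw\|^2_{L^2(D_h)}\le\int_{D_h}W(I+Dw)+Ch^3 .
\]
Existence and the $L^2$ bound follow, and (V3) is the Euler--Lagrange equation.
\end{proof}

The upper bounds use a pointwise estimate, proved in Appendix~\ref{app:grad}.

\begin{proposition}\label{prop:grad}
Let $g\in Y_h^r$ vanish at all nodes outside $\partial D_h$. Let $w\in g+Y^r_{h,0}$ satisfy
\[
\int_{D_h}(\A Dw+R):D\psi=0\qquad\text{for all }\psi\in Y^r_{h,0},
\]
where $|R|\le Ch^{1/2}|Dw|$ pointwise. Then $\|Dw\|_\infty\le C\|Dg\|_\infty$.
\end{proposition}

\begin{corollary}\label{cor:grad}
If $d=2$ or $W$ is quadratic, a standard variational family satisfies $\|Dw_h\|_\infty\le Ch$. In particular its meshes are valid.
\end{corollary}

\begin{proof}
Take $g=g_h$ and $R=DW(I+Dw_h)-\A Dw_h$. If $W$ is quadratic then $R=0$. If $d=2$, an inverse inequality gives $\|Dw_h\|_\infty\le Ch^{1/2}$. Then (V3) holds for all $\psi$, and $|R|\le C|Dw_h|^2\le Ch^{1/2}|Dw_h|$.
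\end{proof}

\subsection{Shape-optimized meshes}\label{sec:shape}

Mesh optimization often takes the regular simplex $\hat T$ with unit edges as the target of every element. Let $F_T:\hat T\to\Phi_h(T)$ be the composition of $\Phi_h$ with an orientation preserving affine bijection $\hat T\to T$. The energy is now
\begin{equation}\label{eq:shape}
\sum_T\int_{\hat T}W(h^{-1}DF_T).
\end{equation}
Here $W$ is $C^2$ on $GL^+:=\{\det A>0\}$, it satisfies $W(AQ)=W(A)$ for all rotations $Q$, and $D^2W(A)[B,B]>0$ for all $A\in GL^+$ and all $B$ of rank one.

Examples are $|A|^2$ and the distortion $|A|^2(\det A)^{-\gamma}$ with $\gamma=2/d$. For the latter, with $\theta=\operatorname{tr}(A^{-1}B)$,
\[
D^2W(A)[B,B]=(\det A)^{-\gamma}\big(2|B-\gamma\theta A|^2+\gamma(1-\gamma)\theta^2|A|^2\big)>0 .
\]
Moreover, $(\det A)^{\gamma+2}D^2W(A)$ is a polynomial in $A$ of degree $2d$.

\begin{definition}
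A family of valid meshes, contained in a fixed ball, is \emph{shape-optimized} if all values of $h^{-1}DF_T$ lie in a fixed compact subset of $GL^+$, and \eqref{eq:shape} is stationary with respect to the nodes that lie neither on $\partial D_h$ nor on a hinge. An interior hinge shared by $n$ elements is \emph{irregular} if $n\arccos(1/d)\notin2\pi\mathbb Z$.
\end{definition}

In the plane, a vertex is irregular when its valence is not a multiple of six. In dimension three \emph{every} interior edge is irregular: $\arccos(1/3)$ is not a rational multiple of $\pi$, because $2/3$ is not an algebraic integer.

\subsection{Two regular constructions}\label{sec:reg}

\paragraph{The level set mesh.}
Let $\phi$ and $N$ be smooth on $\R^d$ and equal to $\varrho$ and $\nn$ near $\Gamma$. On any affine mesh as above, quasi-uniform or not, set
\begin{equation}\label{eq:levelset}
\Phi_h:=\id+I_r\big((I_1\phi-\phi)N\big).
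\end{equation}
Each node is moved by an explicit formula, and no system is solved.

\paragraph{Elasticity one degree at a time.}
Let $\mathcal T_h$ be quasi-uniform and $W$ quadratic. For $2\le j\le r$, let $w^j\in Y_h^j$ minimize $\int\A Dw:Dw$ subject to $w^j=I_jb-I_{j-1}b$ on $\partial D_h$. Set
\begin{equation}\label{eq:hier}
\Phi_h:=\id+w^2+\dots+w^r .
\end{equation}
Splitting the boundary displacement by degree is the idea of Lenoir's construction \cite{Lenoir}.

\section{Functional lift and finite element approximation}\label{sec:fe}

On a valid mesh, the finite element space of degree $k\ge1$ is $V_h:=\{v;\ v\circ\Phi_h\in X_h^k\}$. For $u\in C^\infty(\R^d)$ we define
\[
e_T(u):=\min_{P\in\PP^k}\|\nabla(u-P\circ\Phi_h^{-1})\|_{L^2(\Phi_h(T))},\qquad e_h(u):=\Big(\sum_Te_T(u)^2\Big)^{1/2}.
\]
This is a lower bound for the gradient error of every continuous or discontinuous method based on these mapped polynomials. We test it on powers of the coordinates $y_i$:
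\[
\E_h(m):=\max\{e_h(y_i^{\,j});\ 1\le i\le d,\ 1\le j\le m\}.
\]
Upper bounds are expressed through the interpolation error
\[
\iota_h(u):=\|u\circ\Phi_h-I_k(u\circ\Phi_h)\|_{H^1(D_h)} .
\]

In the rest of this section the boundary nodes are standard and $\|Dw_h\|_\infty\le Ch$. Quasi-uniformity is not assumed. Note that $e_h(u)\le C\iota_h(u)$.

\paragraph{The lift.}
By Lemma~\ref{lem:jamet}, $|I_rb-b|+h|D_F(I_rb-b)|\le Ch^{r+1}$ on each boundary facet $F$. Hence $\Gamma_h$ is the normal graph of a function $\eta$ with $|\eta|+h|\nabla_\Gamma\eta|\le Ch^{r+1}$. Let $L_h:=L_\eta$ be given by \eqref{eq:L}. The sets $L_h(\Omega)$ and $\Omega_h$ are components of $\R^d\setminus\Gamma_h$ with a common point, so they coincide. The \emph{lift} of a function $v$ on $\Omega_h$ is $v^\ell:=v\circ L_h$. Since $L_h^{-1}=b$ on $\Gamma_h$, it has the trace property identified in \cite{CGP}.

\paragraph{The discrete problem.}
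The weak form of \eqref{eq:ventcel} is $a(u,v)=l(v)$ for all $v\in H^1(\Omega,\Gamma)$, where $l(v):=\int_\Omega f_\Omega v+\int_\Gamma f_\Gamma v$ and
\[
a(u,v):=\int_\Omega(\nabla u\cdot\nabla v+\kappa uv)+\int_\Gamma(\beta\nabla_\Gamma u\cdot\nabla_\Gamma v+\alpha uv).
\]
Let $a_h$ be the same form on $\Omega_h$ and $\Gamma_h$. As in \cite{CGP}, the discrete solution $u_h\in V_h$ satisfies $a_h(u_h,v)=l(v^\ell)$ for all $v\in V_h$.

\begin{proposition}\label{prop:strang}
Let the solution $u$ be the restriction of a function of $C^\infty(\R^d)$. Then
\[
c\,e_h(u)-Ch^{r+1/2}\le\|u-u_h^\ell\|_{H^1(\Omega,\Gamma)}\le C\big(\iota_h(u)+h^k+h^{r+1/2}\big).
\]
\end{proposition}

\begin{proof}
Put $U:=u\circ L_h^{-1}$. The difference $U-u$ vanishes outside $S_h$ and is $O(h^r)$ in $W^{1,\infty}$. It is thus $O(h^{r+1/2})$ in $H^1$, which gives the lower bound.

For the upper bound we follow \cite{ER,CGP}. Pulling $a_h$ back by $L_h$ changes the bulk coefficients by $O(h^r)$, and only in $S_h$. It changes the surface coefficients by $O(|\eta|+|\nabla_\Gamma\eta|^2)=O(h^{r+1})$. Therefore $a_h$ is uniformly coercive and, for $v\in V_h$,
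\[
|a_h(U-u_h,v)|=|a_h(U,v)-a(u,v^\ell)|\le Ch^{r+1/2}\|v^\ell\|_{H^1(\Omega,\Gamma)} .
\]
It follows that $\|u-u_h^\ell\|_{H^1(\Omega,\Gamma)}\le C(\|U-v\|_{H^1(\Omega_h,\Gamma_h)}+h^{r+1/2})$ for every $v\in V_h$.

Choose $v\circ\Phi_h=I_k(U\circ\Phi_h)$. In the bulk write $U=u+(U-u)$. The first term contributes $C\iota_h(u)$. The second contributes $Ch^{r+1/2}$, because $I_k$ is stable in $W^{1,\infty}$ and only elements within distance $Ch$ of $\Gamma$ are involved. On a boundary facet, $U\circ\Phi_h=u\circ b\circ I_rb$ has bounded derivatives of all orders by Lemma~\ref{lem:jamet}. The surface error is therefore at most $Ch^k$.
\end{proof}

\section{Error analysis}\label{sec:error}

We now state the main results. In the first four, the affine meshes are quasi-uniform.

\begin{theorem}[Order barrier]\label{th:barrier}
Let $(\Phi_h)$ be a variational family of valid meshes of order $r\ge d$. Let $k\ge1$ and $m:=\max\{1,k-r+d\}$. Then
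\[
\E_h(m)\ge ch^{m+1/2}.
\]
In particular, $\E_h(d)\ge ch^{d+1/2}$ when $k=r$.
\end{theorem}

Since $e_h$ is a seminorm, the polynomials $u\in\PP^m$ with $e_h(u)=o(h^{m+1/2})$ form a proper subspace. The barrier thus affects almost every polynomial of degree $m$.

\begin{theorem}[Exact order in the plane]\label{th:exact}
Let $(\Phi_h)$ be a standard variational family of order $r\ge2$, and let $s=s(k,r)$ be given by \eqref{eq:s}. If $d=2$ or $W$ is quadratic, every smooth $u$ satisfies
\[
e_h(u)\le C\iota_h(u)\le C(h^k+h^{s-1/2}).
\]
If $d=2$, $r\ge3$ and $k\ge2$, then $s\le k$ and $\E_h(s)\ge ch^{s-1/2}$.
\end{theorem}

For $r=2$ we have $s=k+1$, so quadratic meshes lose nothing. In general $s\le2\lceil(k+1)/r\rceil$, so that $s\ge r+1$ forces $k\ge r(r-1)/2$.

\begin{theorem}[No spectral convergence]\label{th:p}
Fix the affine mesh and a quadratic admissible density. For each $r\ge d$, let $\Phi^r$ be a valid mesh of order $r$ that satisfies \textup{(V3)} and lies in a fixed ball. Suppose that $\|(D\Phi^r)^{-1}\|_\infty\le r^\gamma$ for some fixed $\gamma$. Then there is $\gamma'$ such that, for $k=r$ large,
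\[
\max_ie_h(y_i^2)+\|\varrho\circ\Phi^r\|_{L^\infty(\partial D_h)}\ge r^{-\gamma'} .
\]
\end{theorem}

\begin{theorem}[Shape optimization]\label{th:shape}
Consider a shape-optimized family of order $r\ge d$ with at least $ch^{-d}$ irregular hinges, a condition that always holds if $d=3$. Then
\[
\E_h(\lfloor k/j_0\rfloor+1)\ge ch^{\lfloor k/j_0\rfloor}
\]
with $j_0=2$. If $D^2W$ is a polynomial of degree at most $t$ divided by a positive scalar function, the same holds with $j_0=2+\lfloor(r-d)/(t+1)\rfloor$.
\end{theorem}

For $k=r\ge3$, the order is therefore at most $1$ when $W=|A|^2$, and at most $\min\{\lfloor r/2\rfloor,2d\}$ for the distortion.

\begin{theorem}[Optimal meshes]\label{th:optimal}
The meshes \eqref{eq:levelset} and \eqref{eq:hier} are valid, have standard boundary nodes, and satisfy
\begin{equation}\label{eq:regular}
\|Dw_h\|_\infty\le Ch,\qquad \|D^j\Phi_h\|_{L^\infty(T)}\le C\quad(j\ge2,\ T\in\mathcal T_h).
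\end{equation}
For all $k,r\ge1$, smooth solutions of \eqref{eq:ventcel} satisfy
\[
\|u-u_h^\ell\|_{H^1(\Omega,\Gamma)}\le C(h^k+h^{r+1/2}).
\]
For \eqref{eq:levelset}, the constants and the threshold on $h$ depend on the affine mesh only through $\sigma$.
\end{theorem}

Proposition~\ref{prop:strang} also carries the first two theorems over to the Ventcel problem. On planar standard variational meshes with $k=r\ge3$, the error is $O(h^{5/2})$ for all smooth solutions, and at least $ch^{5/2}$ for one of the solutions $y_1^2$, $y_2^2$. These meshes have the same domain $\Omega_h$ and the same boundary nodes as those of Theorem~\ref{th:optimal}. The loss is due to the interior nodes alone.

The lower bounds are proved in three steps:
\begin{enumerate}
\item stationarity bounds the jumps of $D\Phi_h$ by the modes of high degree;
\item the kinks of $\partial D_h$ force jumps, and hence such modes;
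\item these modes prevent the approximation of powers of the coordinates.
\end{enumerate}

\subsection{Gradient jumps and modes of high degree}

The first lemma uses the bubble functions familiar from a posteriori analysis \cite{Verf}.

\begin{lemma}\label{lem:jump}
Let $T_\pm$ be shape-regular simplices of unit size with a common facet $F$, and let $r\ge d$. Let $w$ be continuous and piecewise in $(\PP^r)^d$ on $T_+\cup T_-$. Suppose that
\[
\Big|\int\A Dw:D\psi\Big|\le\delta\|D\psi\|_\infty
\]
for all fields $\psi$ of the same kind that vanish on $\partial(T_+\cup T_-)$. Put
\[
\tau:=\max_\pm\ \min_{P\in(\PP^{r-d+1})^d}\|D(w-P)\|_{L^\infty(T_\pm)} .
\]
Then the jump of $Dw$ across $F$ satisfies $\|[Dw]\|_{L^\infty(F)}\le Cr^{\mu'}(\tau+\delta)$, with $C$ and $\mu'$ independent of $r$.
\end{lemma}

\begin{proof}
Write $\lesssim$ for an inequality up to a constant times a fixed power of $r$. Let $P_\pm$ attain the minima, and set $\Sigma:=\A DP_\pm$ on $T_\pm$. The entries of $\Sigma$ have degree at most $r-d$. By the hypothesis and \eqref{eq:markov},
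\[
\Big|\int\Sigma:D\psi\Big|\lesssim(\tau+\delta)\|\psi\|_\infty .
\]

First take $\psi=\bub_{T_\pm}\dv\Sigma$ on $T_\pm$ and $\psi=0$ on the other simplex. Its degree is at most $(d+1)+(r-d-1)=r$. Integration by parts and \eqref{eq:markov} give $\|\dv\Sigma\|_{L^\infty(T_\pm)}\lesssim\tau+\delta$.

Next let $\nu$ be a unit normal to $F$, and let $J:=[\Sigma]\nu$ on $F$. Let $\pi_\pm:T_\pm\to F$ be affine and equal to the identity on $F$. On $T_\pm$, take for $\psi$ the product of $J\circ\pi_\pm$ and the $d$ barycentric coordinates of the vertices of $F$. This field is continuous and has degree at most $d+(r-d)=r$. Integration by parts and the first step give
\[
\int_F\bub_F|J|^2\lesssim(\tau+\delta)\|J\|_\infty .
\]
Hence $\|J\|_\infty\lesssim\tau+\delta$, and so $|(\A[Dw])\nu|\lesssim\tau+\delta$ on $F$.

Since $w$ is continuous, $[Dw]=v\otimes\nu$ for some vector field $v$ on $F$. By \eqref{eq:LH}, $c|v|^2\le v\cdot(\A[Dw])\nu$, which concludes the proof.
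\end{proof}

A boundary hinge $E$ belongs to two boundary facets $F$ and $F'$, with outer normals $\nu$ and $\nu'$. The elements containing $E$ form a chain $T_1\supset F,\dots,T_n\supset F'$ of bounded length, in which consecutive elements share a facet containing $E$.

\begin{lemma}\label{lem:kink}
At least $ch^{1-d}$ boundary hinges satisfy $|\nu-\nu'|\ge ch$.
\end{lemma}

\begin{proof}
At a point of $\Gamma$ farthest from the origin, the second fundamental form is definite. Thus $|\nn(y)-\nn(y')|\ge c_0|y-y'|$ on some open piece $\Gamma'$ of $\Gamma$. Take two points of $\Gamma'$ at distance $Mh$. The normals of the facets that project onto them differ by at least $(c_0M-C)h$, which exceeds $h$ for a large fixed $M$. These facets are joined by a chain of at most $C(M)$ nearby facets, consecutive ones sharing a hinge. One of these hinges satisfies $|\nu-\nu'|\ge h/C(M)$. The argument can be repeated in $ch^{1-d}$ disjoint balls.
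\end{proof}

For an element $T$ with a vertex $x_0$, we rescale the displacement as
\[
z_T(\xi):=h^{-1}\big(w_h(x_0+h\xi)-w_h(x_0)\big)\in(\PP^r)^d .
\]

\begin{proposition}\label{prop:modes}
For a variational family of order $r\ge d$, there are at least $ch^{1-d}$ elements $T$, each with a vertex $x_0\in\partial D_h$, such that
\[
|z_T|^2=o(h)\quad\text{uniformly},\qquad |(z_T)_{(j)}|\ge ch\quad\text{for some }j\ge r-d+2 .
\]
\end{proposition}

\begin{proof}
Let $\varepsilon_E$ be the maximum of $|Dw_h|$ on the chain of $E$. An inverse inequality and (V2) give $\sum_E\varepsilon_E^2=o(h^{2-d})$. Hence at least half of the hinges of Lemma~\ref{lem:kink} satisfy $\varepsilon_E^2=o(h)$, uniformly. Fix one of them and one of its vertices $x_0$. Put $y_0:=\Phi_h(x_0)$ and $\nn_0:=\nn(y_0)$. Let $A$ and $A'$ be the values of $D\Phi_h$ at $x_0$ in $T_1$ and in $T_n$.

For $x\in F$ we have $\Phi_h(x)-y_0=x-x_0+O(\varepsilon_Eh)$. Taylor's formula gives
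\[
\varrho(\Phi_h(x))=\varrho(y_0)+\nn_0\cdot(\Phi_h(x)-y_0)+\tfrac12D^2\varrho(y_0)[x-x_0,x-x_0]+o(h^2).
\]
The explicit terms form a polynomial of degree at most $r$. By (V1) it is $o(h^2)$ at the nodes of $F$, so its tangential gradient at $x_0$ is $o(h)$. That gradient is the component of $A^{\mathsf T}\nn_0$ tangent to $F$. The same reasoning applies to $F'$, and therefore
\[
\frac{A^{\mathsf T}\nn_0}{|A^{\mathsf T}\nn_0|}=\pm\nu+o(h),\qquad \frac{A'^{\mathsf T}\nn_0}{|A'^{\mathsf T}\nn_0|}=\pm\nu'+o(h).
\]
The two signs agree, because $A,A'=I+o(1)$ and $|\nu-\nu'|\le Ch$. It follows that $|A-A'|\ge ch$.

On the chain, $DW(D\Phi_h)=\A Dw_h+O(\varepsilon_E^2)$. By (V3), Lemma~\ref{lem:jump} applies after rescaling to each consecutive pair of elements, with $\delta=o(h)$. Adding the jumps at $x_0$, we obtain
\[
ch\le|A-A'|\le C\max_{1\le i\le n}|(z_{T_i})_{>r-d+1}|+o(h).
\]
So one element of the chain has the required mode, and $|z_T|\le C\varepsilon_E$. Each element belongs to a bounded number of chains, which gives the count.
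\end{proof}

The last step rests on the following observation.

\begin{lemma}\label{lem:power}
Suppose that $D\Phi_h$ and its inverse are bounded by $C$ on $T$, and that $|\Phi_h(x_0)|\le C$. Let $f(\xi):=\xi_i+z_{T,i}(\xi)$. Then
\[
\sum_{j=1}^me_T(y_i^{\,j})^2\ge ch^{2m+d-2}\,|(f^m)_{>k}|^2 .
\]
\end{lemma}

\begin{proof}
The function $u(y):=(y_i-\Phi_{h,i}(x_0))^m$ is a combination of $1,y_i,\dots,y_i^m$ with bounded coefficients, and $u(\Phi_h(x_0+h\xi))=h^mf(\xi)^m$. Change variables in $e_T(u)$ and use the equivalence of norms on polynomials of bounded degree modulo $\PP^k$.
\end{proof}

\subsection{Proof of Theorem \ref{th:barrier}}

Take an element given by Proposition~\ref{prop:modes}. Choose a component $z=z_{T,i}$ with $|z_{(j)}|\ge ch$, where $j\ge r-d+2\ge2$, and put $f=\xi_i+z$.

If $j>k$, set $m':=1$. Then $|f_{>k}|\ge ch$. Otherwise set $m':=k+2-j$, so that $2\le m'\le k$ and $m'\le m$. Expanding the power,
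\[
(f^{m'})_{(k+1)}=m'\xi_i^{m'-1}z_{(j)}+O(|z|^2),
\]
and this has norm at least $ch$ because $|z|^2=o(h)$. In both cases Lemma~\ref{lem:power} gives
\[
\sum_{i'=1}^d\sum_{j'=1}^me_T(y_{i'}^{\,j'})^2\ge ch^{2m'+d}\ge ch^{2m+d}.
\]
Summing over $ch^{1-d}$ elements yields $\E_h(m)^2\ge ch^{2m+1}$. \qed

\begin{remark}
The same proof gives the lower bound $ch^{m+3/2}$ in $L^2$. It uses (V3) only for fields that vanish on all hinges, so the vertices may be frozen. It also covers energies evaluated by a quadrature rule exact to degree $2r-2$, since the hypothesis of Lemma~\ref{lem:jump} still holds with $\delta=o(h)$.
\end{remark}

\subsection{Proof of Theorem \ref{th:exact}}\label{sec:proofexact}

\paragraph{Upper bound.}
Let $\varepsilon_T:=\|Dw_h\|_{L^\infty(T)}$. By Corollary~\ref{cor:grad} and an inverse inequality,
\[
\varepsilon_T\le Ch,\qquad \sum_T|T|\,\varepsilon_T^2\le Ch^3 .
\]
On $T$ we have $h^{j-1}|D^j\Phi_h|\le C\varepsilon_T$ for $2\le j\le r$, and $D^j\Phi_h=0$ for $j>r$.

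Each term of the chain rule for $D^{k+1}(u\circ\Phi_h)$ contains some number $q$ of first derivatives and $p$ of higher derivatives of $\Phi_h$. Their orders add up to $k+1$, so $rp+q\ge k+1$. Multiplied by $h^{k+1}$, such a term is at most $Ch^{p+q}\varepsilon_T^p$. For $p=0$ this is $Ch^{k+1}$. For $p\ge1$ it is at most $Ch^{2p+q-1}\varepsilon_T\le Ch^{s-1}\varepsilon_T$. The interpolation error is therefore at most $C(h^k+h^{s-2}\varepsilon_T)$ in $W^{1,\infty}(T)$. Summing over the elements gives $\iota_h(u)\le C(h^k+h^{s-1/2})$.

\paragraph{Lower bound.}
Let $d=2$, $r\ge3$ and $k\ge2$. The pair $p=1$, $q=\max\{0,k+1-r\}$ shows that $s\le k$. Let now $(p,q)$ attain the minimum in \eqref{eq:s}.

By Proposition~\ref{prop:modes} and Corollary~\ref{cor:grad}, on at least $c/h$ elements some component $z=z_{T,i}$ satisfies $|z|\le Ch$ and $|z_{(r)}|\ge ch$. Expand $f^{p+q}=(\xi_i+z)^{p+q}$. The terms with fewer than $p$ factors $z$ have degree less than $rp+q$. Those with more than $p$ such factors are $O(h^{p+1})$. Hence
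\[
(f^{p+q})_{(rp+q)}=\binom{p+q}{p}\xi_i^{\,q}\,z_{(r)}^{\,p}+O(h^{p+1}).
\]
This has norm at least $ch^p$, and its degree exceeds $k$. By Lemma~\ref{lem:power}, each of these elements contributes $ch^{2(p+q)+2p}=ch^{2s}$. Since $p+q\le s$, we get $\E_h(s)^2\ge ch^{2s-1}$. \qed

\subsection{Proof of Theorem \ref{th:p}}

The affine mesh is fixed, and $\lesssim$ again hides a constant times a fixed power of $r$. Let $\delta$ be the left-hand side of the claimed inequality. We may assume that it is small. Choose a boundary hinge whose normals $\nu,\nu'$ are not parallel, and define $x_0$, $\nn_0$, $A$ and $A'$ as in the proof of Proposition~\ref{prop:modes}. By Markov's inequality, $|D\Phi^r|+|D^2\Phi^r|\lesssim1$ on each element.

Let $f$ be a component of $\Phi^r$ on an element of the chain. A change of variables gives $\min_{P\in\PP^r}\|\nabla(f^2-P)\|_{L^2}\lesssim\delta$. By \eqref{eq:markov}, $\dist(f^2,\PP^r)\lesssim\delta$ in the supremum norm. Lemma~\ref{lem:square}, Markov's inequality and Lemma~\ref{lem:jump} then yield
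\[
|A-A'|\lesssim2^{-r}+\delta^{1/2}.
\]

On $F$ and $F'$, the function $\varrho\circ\Phi^r$ is bounded by $\delta$ and its second derivatives are $\lesssim1$. Its tangential gradient is therefore $\lesssim\delta^{1/2}$. This means that
\[
\dist(A^{\mathsf T}\nn_0,\R\nu)+\dist(A'^{\mathsf T}\nn_0,\R\nu')\lesssim\delta^{1/2}.
\]
The lines $\R\nu$ and $\R\nu'$ are fixed and distinct. Hence
\[
r^{-\gamma}\le|A^{\mathsf T}\nn_0|\lesssim|A-A'|+\delta^{1/2}\lesssim2^{-r}+\delta^{1/2},
\]
and $\delta$ is bounded below by a power of $r$ for large $r$. \qed

\subsection{Proof of Theorem \ref{th:shape}}

We claim that every irregular hinge belongs to an element for which $h^{-1}F_T$ is at distance at least $c$ from $(\PP^{j_0-1})^d$.

Suppose not. The number of elements around a hinge is bounded. Along a subsequence it equals some $n$, and the suitably translated maps $h^{-1}F_T$ of these elements converge to polynomial maps of degree at most $j:=j_0-1$. The limits have gradients in $GL^+$ and are still stationary.

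Let $Q$ be the rotation of angle $\arccos(1/d)$ about a hinge of $\hat T$. The regular simplices $S_i:=Q^i\hat T$ share this hinge, and consecutive ones share a facet. By the isotropy of $W$, the limits can be viewed as maps $\varphi_i$ on $S_i$, $0\le i\le n$, which agree on the common facets and satisfy $\varphi_n=\varphi_0\circ Q^{-n}$.

\emph{The equation holds in each element.} If $j=1$, then $\dv DW(D\varphi_i)=0$ trivially. Otherwise $\dv DW(D\varphi_i)$ is a polynomial $P$ of degree at most $t(j-1)+j-2$, divided by a positive function. The field $\bub_{S_i}P$ has degree at most $d+(t+1)(j-1)\le r$. Testing with it gives $P=0$.

\emph{The gradient does not jump.} On the facet $F$ between $S_i$ and $S_{i+1}$ we have $D\varphi_{i+1}-D\varphi_i=v\otimes\nu$, where $v$ is a polynomial of degree at most $j-1$. Since $d+j-1\le r$, we may test with the extension of $\bub_Fv$ used in Lemma~\ref{lem:jump}. This gives
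\[
\int_F\bub_F\,\big(DW(D\varphi_{i+1})-DW(D\varphi_i)\big):(v\otimes\nu)=0 .
\]
The determinant is affine along rank-one lines, so the segment between the two gradients lies in $GL^+$. The integrand is therefore positive at interior points of $F$ where $v\ne0$. Hence $v=0$.

At a vertex of the hinge, all the gradients $D\varphi_i$ thus equal one invertible matrix $A$. The relation $\varphi_n=\varphi_0\circ Q^{-n}$ forces $Q^n$ to be the identity. This contradicts the irregularity of the hinge and proves the claim.

Consequently, on $ch^{-d}$ elements, one of the functions $f$ of Lemma~\ref{lem:power} lies in a fixed compact set of polynomials of degree at least $j_0$. For $m=\lfloor k/j_0\rfloor+1$, the degree of $f^m$ exceeds $k$. By compactness, $|(f^m)_{>k}|\ge c$. Lemma~\ref{lem:power} and summation give $\E_h(m)^2\ge ch^{2m-2}$. \qed

\subsection{Proof of Theorem \ref{th:optimal}}

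Consider \eqref{eq:levelset}. On each element, Lemma~\ref{lem:jamet} gives $|I_1\phi-\phi|+h|\nabla(I_1\phi-\phi)|\le Ch^2$. The higher derivatives of $I_1\phi-\phi$ are those of $-\phi$. So $(I_1\phi-\phi)N$ has a gradient of size $O(h)$ and bounded higher derivatives. By Lemma~\ref{lem:jamet} again, the same is true of its interpolant, which is \eqref{eq:regular}. On $\partial D_h$ we have $I_1\phi=0$, and hence $\Phi_h=I_r(\id-\varrho\,\nn)=I_rb$.

Consider \eqref{eq:hier}. The boundary values add up to $I_rb$, because $I_1b=\id$ on $\partial D_h$. Since $|I_jb-I_{j-1}b|\le Ch^j$, Proposition~\ref{prop:grad} gives $\|Dw^j\|_\infty\le Ch^{j-1}$. By inverse inequalities, $|D^iw^j|\le Ch^{j-i}$ for $1\le i\le j$, and $D^iw^j=0$ for $i>j$. This is again \eqref{eq:regular}.

In both cases the first bound in \eqref{eq:regular} gives validity. The second shows that $D^{k+1}(u\circ\Phi_h)$ is bounded on each element, so $\iota_h(u)\le Ch^k$ by Lemma~\ref{lem:jamet}. Proposition~\ref{prop:strang} concludes the proof. \qed

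\section{Comparison with numerical experiments}\label{sec:num}

We have not run new computations. Table~\ref{tab} compares the exponents of Theorem~\ref{th:exact} with the orders of $\|\nabla(u-u_h^\ell)\|_{L^2(\Omega)}$ measured in \cite[Table~1]{CGP} on cubic meshes of the disk.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $\PP^1$ & $\PP^2$ & $\PP^3$ & $\PP^4$\\ \hline
Expected order $\min\{k,\,7/2\}$ & 1 & 2 & 3 & 3.5\\ \hline
$\min\{k,\,s(k,3)-1/2\}$ & 1 & 1.5 & 2.5 & 3.5\\ \hline
Measured in \cite{CGP} & 1.02 & 1.47 & 2.42 & 3.46\\ \hline
\end{tabular}
\caption{Convergence orders on cubic meshes.}\label{tab}
\end{table}

The meshes of \cite{CGP} were generated by Gmsh, and we do not know that they minimize an energy. However, Section~\ref{sec:proofexact} uses only three properties: $\|Dw_h\|_\infty\le Ch$, $\|Dw_h\|_{L^2}\le Ch^{3/2}$, and $|(z_T)_{(r)}|\ge ch$ on $c/h$ elements. Other common placements of the nodes share them.

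\begin{proposition}
Let $d=2$, $r\ge3$ and $k\ge2$, and let $\mathcal T_h$ be quasi-uniform. Both bounds of Theorem~\ref{th:exact} hold for the mesh $\id+g_h$, in which only the boundary nodes are moved. They also hold for the mesh defined in \cite[Section~3]{CGP} after \cite{ER}.
\end{proposition}

\begin{proof}
In both meshes only the triangles with a boundary edge are deformed. Let $\lambda_3=0$ be that edge, in barycentric coordinates. On it, $b-\id=\lambda_1\lambda_2v+O(h^3)$ for a vector $v=O(h^2)$, and $|v|\ge ch^2$ for $c/h$ of the edges. In both cases
\[
w_h=\lambda_1\lambda_2\,P(\lambda_3)\,v+O(h^3),\qquad P\in\PP^{r-2},
\]
where $P$ is determined by its values at $0,1/r,\dots,(r-2)/r$.

For $g_h$ these values are $1,0,\dots,0$. The mesh of \cite{CGP} interpolates the displacement $(1-\lambda_3)^{r+2}(b(y)-y)$, where $y$ is the point of the edge aligned with the current point and the opposite vertex. The values are then those of $(1-t)^r$. In both cases the divided difference of order $r-2$ is nonzero, so $P$ has degree exactly $r-2$. The three properties follow.
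\end{proof}

For $k=r\ge3$, the estimate $O(h^k+h^{r+1/2})$ of \cite[Theorem~6.1]{CGP} therefore cannot hold on the mesh defined in that paper, in agreement with its experiments. It requires a regular placement of the interior nodes, such as \eqref{eq:levelset}. The superconvergence on quadratic meshes that was also observed there is a separate phenomenon, studied in \cite{HPZ}.

\appendix

\section{Proof of Proposition \ref{prop:grad}}\label{app:grad}

We use a Campanato iteration, with a decay estimate obtained by compactness as in \cite{AL}. Normalize $\|Dg\|_\infty=1$. Put $z:=w-g$, and extend $z$, $Dg$ and $R$ by zero outside $D_h$. Since $g$ is supported in a strip of width $Ch$,
\[
\int_{B_t(x)}|Dg|^2\le Cht^{d-1}\quad\text{for }t\ge h,\qquad \|Dg\|_{L^2}^2\le Ch .
\]
Testing the equation with $z$ gives $\|Dz\|^2_{L^2}\le Ch$. For $x\in\overline{D_h}$, let $G(t):=\int_{B_t(x)}|Dz|^2$. We claim that there are $\theta\in(0,1/4)$ and $M\ge2/\theta$, independent of $h$, $x$ and $z$, such that
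\begin{equation}\label{eq:decay}
G(\theta t)\le\tfrac12\theta^{d-1}G(t)+Mht^{d-1}\qquad\text{for }Mh\le t\le1/M .
\end{equation}

Granting this, $\tilde G(t):=t^{1-d}G(t)$ satisfies $\tilde G(\theta t)\le\frac12\tilde G(t)+Ch$, and $\tilde G(1/M)\le Ch$. By iteration, $G(t)\le Ch^d$ for some $t\in[2h,Mh]$. The ball $B_t(x)$ contains the elements through $x$, so an inverse inequality gives $|Dz|\le C$ on them. This proves the proposition.

To prove \eqref{eq:decay}, fix $\theta$, to be chosen below, and suppose that the inequality fails for a sequence $M\to\infty$. Rescale $B_t(x)$ to the unit ball $B_1$, and normalize so that the rescaled fields $z_M$ satisfy $\|Dz_M\|_{L^2(B_1)}=1$. The rescaled mesh size is at most $1/M$. Since $G(t)>Mht^{d-1}$, the rescaled $Dg$ tends to $0$ in $L^2(B_1)$. So does the rescaled $R$, because $h\le M^{-2}$. As $t\to0$, a subsequence of the rescaled domains converges to a set $H$, which is a half-space or $\R^d$.

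If $B_{3/4}$ is contained in the rescaled domains, subtract from $z_M$ its mean. Otherwise $z_M$ vanishes on a fixed fraction of $B_1$. In both cases $z_M$ is bounded in $H^1(B_1)$ by Poincar\'e's inequality, and a subsequence converges weakly to some $z_\infty$. Testing with interpolants of smooth fields shows that
\[
\dv(\A Dz_\infty)=0\ \text{ in }B_{3/4}\cap H,\qquad z_\infty=0\ \text{ in }B_{3/4}\setminus H .
\]
Interior and boundary regularity for strongly elliptic systems with constant coefficients \cite[Chapter~4]{McLean} gives $|Dz_\infty|\le C_0$ on $B_{1/4}$, where $C_0$ depends only on $\A$.

The convergence is strong on $B_{1/2}$. Indeed, let $\zeta\in C_c^\infty(B_{3/4})$ equal $1$ on $B_{1/2}$. Since $D^{r+1}z_M=0$ on each element, the Leibniz rule and inverse inequalities give $\|\zeta^2z_M-I_r(\zeta^2z_M)\|_{H^1}\le C/M$. Testing with $I_r(\zeta^2z_M)$, we obtain
\[
\int\A Dz_M:D(\zeta^2z_M)\longrightarrow0=\int\A Dz_\infty:D(\zeta^2z_\infty).
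\]
The left-hand side differs from $\int\A D(\zeta z_M):D(\zeta z_M)$ by terms containing at most one derivative of $z_M$, and these pass to the limit. So $\zeta z_M$ converges to $\zeta z_\infty$ weakly, with convergence of the Hilbert norms defined by $\A$ on $H^1_0$. Hence it converges strongly.

The failure of \eqref{eq:decay} now gives, in the limit,
\[
\tfrac12\theta^{d-1}\le\int_{B_\theta}|Dz_\infty|^2\le C_0^2|B_1|\,\theta^d .
\]
This is false if $\theta$ was chosen small enough. \qed

\section{Proof of Lemma \ref{lem:square}}\label{app:square}

Put $M:=\|f\|_\infty$ and $\delta:=\dist(f^2,\PP^r)$. Writing the barycentric coordinates as $\lambda_i=y_i^2$ maps the sphere $S^d$ onto the simplex. It turns $f$ into a polynomial $\tilde f$ of degree at most $2r$ on $S^d$, which is even in each variable.

On any great circle, $\tilde f=\sum_{|j|\le2r}c_j\zeta^j$ with $\zeta=e^{\mathrm i\theta}$. Its square is the sum of a trigonometric polynomial of degree at most $2r$, bounded by $M^2+\delta$, and one of degree at most $4r$, bounded by $\delta$. By the maximum principle,
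\[
|\tilde f|^2\le4^r(M^2+\delta)+16^r\delta\qquad\text{on }|\zeta|=2 .
\]
Cauchy's estimate and $c_{-j}=\overline{c_j}$ give
\begin{equation}\label{eq:cj}
|c_j|\le C(2^{-r}M+\delta^{1/2})\qquad\text{for }|j|\ge2(r-d+2).
\end{equation}

Decompose $\tilde f=\sum_{n\le2r}Y_n$ into spherical harmonics. In polar coordinates about $y$, the value $Y_n(y)$ is a fixed constant times the average, over the unit vectors $y'\perp y$, of
\[
\int_{-\pi}^{\pi}\tilde f(y\cos\theta+y'\sin\theta)\,Z_n(\cos\theta)\,|\sin\theta|^{d-1}\,d\theta .
\]
Here the zonal polynomial $Z_n$ satisfies $|Z_n|\le C(1+n)^{d-1}$, and it is orthogonal to the polynomials in $\cos\theta$ of degree less than $n$ for this weight. The frequencies $|j|<n$ therefore do not contribute. By \eqref{eq:cj},
\[
\|Y_n\|_\infty\le Cr^{d-1}(2^{-r}M+\delta^{1/2})\qquad\text{for }n\ge2(r-d+2).
\]
Each $Y_n$ is even in every variable. So the components of odd degree vanish, and $Y_{2j}$ is a polynomial of degree at most $j$ in the $\lambda_i$. Thus $\sum_{j\le r-d+1}Y_{2j}$ belongs to $\PP^{r-d+1}$, and it differs from $f$ by the $d-1$ components just estimated. \qed

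\end{document}
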